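\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\2}{\mathbf{2}}
\newcommand{\ga}{\iota}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\noop}{\mathsf{skip}}
\newcommand{\stp}{\mathsf{step}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\start}{{\triangleright}}
\newcommand{\case}[2]{\textnormal{\textbf{case }} #1 \textnormal{\textbf{ of }} \langle #2 \rangle}
\DeclareMathOperator{\ord}{order}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nxt}{next}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
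\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Undecidability of Fifth-order beta-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given simply typed $\lambda$-terms $F : \sigma \to \tau$ and $N : \tau$, higher-order $\beta$-matching asks for a term $M : \sigma$ such that $F\,M$ is $\beta$-equivalent to $N$.
Loader proved the problem undecidable for types $\sigma$ of order $6$, and conjectured that order $5$ may be enough.
The later proofs by Joly and by Dudenhefner do not lower the bound, while order $4$ is known to be decidable.

We prove that $\beta$-matching is undecidable at order $5$.
The proof is a reduction from string rewriting which prescribes only one branch of a solution and leaves the subterms along this branch arbitrary.
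These subterms are controlled by withholding information from them.

The result persists if either side of the equation is fixed.
The right-hand side can be one term with four abstractions and two applications.
Alternatively, $F$ can be fixed together with its type: there is a term with a domain of order $5$ whose range is $\Sigma^0_1$-complete.
\end{abstract}

\maketitle

\section{Introduction}

An instance of higher-order $\beta$-matching consists of closed simply typed $\lambda$-terms $F : \sigma \to \tau$ and $N : \tau$, and the question is whether $F\,M =_\beta N$ holds for some closed term $M : \sigma$.
The problem goes back to Huet~\cite{Huet75}, and this formulation to Statman's range question~\cite{Statman82}.
Instances are classified by the order of the type $\sigma$ of the unknown, where the ground type has order $1$.

Loader~\cite{Loader03} proved that $\beta$-matching is undecidable at order $6$, and Joly~\cite{Joly05} gave a refined proof.\footnote{Matching modulo $\beta\eta$ is a different problem, for which Stirling~\cite{Stirling09} proved decidability.}
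Both start from $\lambda$-definability.
Dudenhefner~\cite{Dudenhefner25,Dudenhefner26} found a reduction from string rewriting and verified it in the Rocq Prover; it also has order $6$.
On the other side, order $4$ is decidable by a result of Padovani~\cite{Padovani00}.\footnote{We quote this bound as it is stated in~\cite[Section~6]{Dudenhefner26}. None of our proofs depends on it.}
Loader conjectured that order $5$ may suffice for undecidability.
This case is recorded as open in~\cite[Section~6]{Dudenhefner26}, together with the observation that neither Loader's technique nor the one given there applies to it.

We settle the remaining case.
\begin{itemize}
\item $\beta$-matching is undecidable at order $5$, even for the single right-hand side $\lambda b\,c\,f\,u.c\,(f\,u)$ (Theorem~\ref{thm:main}).
\item Every recursively enumerable language is represented in the range of a term whose domain has order $5$ (Theorem~\ref{thm:range}).
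Hence, the problem is undecidable for one fixed term $F$ and one fixed type $\sigma$ of order $5$ (Corollary~\ref{cor:fixed}).
\end{itemize}

The closest earlier work is Dudenhefner's reduction.
From it we take the starting problem, the division into syntactic and semantic constraints, and the representation of word expansion by nested binders, which in turn derives from work on intersection type inhabitation~\cite{Urzyczyn09,DudenhefnerR19}.
As in~\cite{Loader03,Dudenhefner26}, abstractions in solutions are excluded by an equation whose right-hand side is not $\eta$-long.

In Dudenhefner's reduction, the argument which selects a position for a rewriting step is forced to be a bound variable (up to one $\eta$-expansion).
To this end the bound variables have order $3$, which gives order $6$ for the unknown.
Our bound variables are Booleans, of order $2$, and the selecting arguments are arbitrary terms.
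Two ideas make up for this loss of control.
First, the constrained branch of a solution passes on a finite state as an argument for which it has no name.
The arbitrary subterms therefore cannot read the state, and the order does not increase.
Second, the solution is also evaluated in environments in which one Boolean is undefined.
A subterm cannot tell these evaluations from the others, so it has to avoid that Boolean, and consequently it gives the same instruction to two neighboring positions of the word.
Enforcing consistency through incomparable information is familiar from multi-player games and distributed synthesis~\cite{PetersonReif79,PnueliRosner90}, although we use no result from that area.

\subsection*{Paper organization}
\begin{description}
\item[Section~\ref{sec:prelim}] Matching, finite types with an undefined value, and simple semi-Thue systems.
\item[Section~\ref{sec:undec}] The reduction from string rewriting to fifth-order $\beta$-matching.
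\item[Section~\ref{sec:range}] Undecidability for a fixed left-hand side.
\item[Section~\ref{sec:concl}] Summary and remaining questions.
\end{description}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Higher-order $\beta$-Matching in the Simply Typed $\lambda$-Calculus}

Terms and simple types are given by
\[
M, N ::= x \mid M\,N \mid \lambda x.M
\qquad\qquad
\sigma, \tau ::= \ga \mid \sigma \to \tau
\]
We write $\Gamma \vdash M : \tau$ for the usual type assignment and $=_\beta$ for $\beta$-equivalence.
Terms are identified up to renaming of bound variables, and substitution avoids capture.
Confluence, subject reduction, and normalization of typed terms~\cite{Barendregt13} are used without further mention.

A term in normal form is either an abstraction or \emph{neutral}, that is, of shape $x\,M_1 \ldots M_m$ with $m \geq 0$ and normal $M_1, \ldots, M_m$.
If such a neutral term has type $\tau$ in $\Gamma$, then $\Gamma(x) = \sigma_1 \to \cdots \to \sigma_m \to \tau$ and $\Gamma \vdash M_i : \sigma_i$ for some $\sigma_1, \ldots, \sigma_m$.

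\begin{defi}[Order]
$\ord(\ga) := 1$ and $\ord(\sigma \to \tau) := \max\{\ord(\sigma) + 1, \ord(\tau)\}$.
\end{defi}

\begin{problem}[Higher-order $\beta$-Matching ($F\,\mathsf{X} = N$)]\label{prb:hom}
The input consists of types $\sigma, \tau$ and terms $F, N$ with $\emptyset \vdash F : \sigma \to \tau$ and $\emptyset \vdash N : \tau$.
Decide whether there is a \emph{solution}, that is, a term $M$ with $\emptyset \vdash M : \sigma$ and $F\,M =_\beta N$.
The \emph{order} of the instance is $\ord(\sigma)$.
\end{problem}

These conventions agree with~\cite{Dudenhefner26}.
The normal form of a solution is again a solution, and the set of solvable instances is recursively enumerable.

We represent elements of finite sets by projections.
An additional undefined value is represented by means of a distinguished variable $\bot$ of type $\ga$.

\begin{defi}[Finite Types]
Let $S = \{s_1, \ldots, s_m\}$ be a non-empty set with a fixed enumeration.
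We write $[S]$ for the type $\ga \to \cdots \to \ga \to \ga$ with $m$ arguments, which has order $2$, and we let
\begin{gather*}
\pi_{s_i} := \lambda y_{s_1} \ldots y_{s_m}.y_{s_i}
\qquad\qquad
\pi_\bot := \lambda y_{s_1} \ldots y_{s_m}.\bot\\
\case{M}{s \mapsto N_s} := M\,N_{s_1} \ldots N_{s_m}
\end{gather*}
The set $S$ will be clear from the context.
\end{defi}

Case analysis on $\pi_s$ for $s \in S$ reduces to $N_s$, and case analysis on $\pi_\bot$ reduces to $\bot$.
The second part of the next lemma is an instance of the familiar genericity property: a term which yields a proper value on an undefined input does not depend on that input.

\begin{lem}\label{lem:value}
Let $S$ and $T$ be non-empty finite sets.
\begin{enumerate}
\item If $\{\bot : \ga\} \vdash A : [S]$, then $A =_\beta \pi_s$ for exactly one $s \in S \cup \{\bot\}$.
\item If $\{\bot : \ga, p : [T]\} \vdash A : [S]$ and $A[p := \pi_\bot] =_\beta \pi_s$ for some $s \in S$, then $A[p := \pi_t] =_\beta \pi_s$ for all $t \in T$.
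\end{enumerate}
\end{lem}

\begin{proof}
Write the normal form of $A$ as $\lambda y_1 \ldots y_l.h\,A_1 \ldots A_m$ with a variable $h$.
Each $y_i$ has type $\ga$.
If $h \neq p$, then $h$ has type $\ga$.
In this case $m = 0$ and $l = |S|$, so the normal form is $\pi_{s'}$ for some $s' \in S \cup \{\bot\}$.
Since these terms are distinct normal forms, (1) follows.
As they do not contain $p$, so does (2) in the case $h \neq p$.
If $h = p$, then $m \leq |T|$, and $A[p := \pi_\bot]$ reduces to $\bot$ preceded by abstractions.
This contradicts the assumption of~(2).
\end{proof}

The technique for excluding abstractions (cf.~\cite[Proposition~3.4]{Dowek01} and~\cite[Section~2]{Dudenhefner26}) can also be used to hide information, as the next example shows.

\begin{exa}\label{xmp:hide}
Let $\kappa := [Q] \to \ga \to \ga$ for a finite set $Q$ of states, and consider variables $e : \kappa$ and $r : [D] \to \kappa \to \kappa$.
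Compare the terms
\[
r\,A\,e \qquad\text{and}\qquad \lambda q.r\,A\,e\,q
\]
of type $\kappa$.
If they are applied to a state, then in both cases the term substituted for $r$ receives this state.
However, only in the second term can $A$ refer to it.
Now substitute $\lambda t\,y.y$ for $r$ and a variable $u$ for $e$.
The first term reduces to $u$ and the second to $\lambda q.u\,q$, whatever $A$ is.
Thus, a $\beta$-equation with right-hand side $u$ keeps the state from $A$ without restricting the shape of $A$.
\end{exa}

\subsection*{Simple Semi-Thue Systems}

We use the class of rewriting systems introduced by Urzyczyn~\cite{Urzyczyn09}.

\begin{defi}[Simple Semi-Thue System]
Let $\calA$ be a finite alphabet containing distinct symbols $\0$ and $\1$.
A \emph{simple semi-Thue system} over $\calA$ is a finite set $\frakR$ of rules $ab \Rightarrow a'b'$ with $a, b, a', b' \in \calA$.
Such a rule gives steps $v_1\,ab\,v_2 \Rightarrow_\frakR v_1\,a'b'\,v_2$ for $v_1, v_2 \in \calA^*$.
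We write $\Rightarrow_\frakR^*$ for any finite number of steps.
\end{defi}

\begin{problem}[$\0^+ \Rightarrow^* \1^+$]
Decide for a simple semi-Thue system $\frakR$ whether there is an $n > 0$ with $\0^n \Rightarrow_\frakR^* \1^n$.
\end{problem}

\begin{thm}[{\cite[Lemma~3.3]{DudenhefnerR19}}]\label{thm:ssts}
Problem $\0^+ \Rightarrow^* \1^+$ is undecidable.
\end{thm}

In order to obtain both of our results from one construction, we allow an input word.

\begin{defi}[Language $\calL(\frakR)$]
A \emph{padding} of $w \in \calA^*$ is a word obtained by inserting any number of symbols $\0$ at any positions of $w$.
The set $\calL(\frakR)$ consists of the words which have a padding $v$ with $v \Rightarrow_\frakR^* \1^{|v|}$.
\end{defi}

In particular, $\frakR$ is a positive instance of Problem $\0^+ \Rightarrow^* \1^+$ iff $\0 \in \calL(\frakR)$.

\begin{exa}\label{xmp:pos}
Let $\frakR$ consist of $d_1 := (\0\0 \Rightarrow \1\2)$ and $d_2 := (\2\0 \Rightarrow \1\1)$.
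Then $\0 \in \calL(\frakR)$, because $\0\0\0 \Rightarrow_\frakR \1\2\0 \Rightarrow_\frakR \1\1\1$.
\end{exa}

\begin{exa}\label{xmp:neg}
Let $\frakR$ consist of the single rule $d := (\0\0 \Rightarrow \1\0)$.
No step changes the final symbol of a word, so $\0 \notin \calL(\frakR)$.
\end{exa}

\section{Undecidability of Fifth-order $\beta$-Matching}\label{sec:undec}

Throughout this section, $\frakR$ is a simple semi-Thue system over $\calA$, and $\Sigma = \{a_1, \ldots, a_K\} \subseteq \calA$ is a set of input symbols.
We express $w \in \calL(\frakR)$ for $w \in \Sigma^*$ by two equations in one unknown of order $5$.
After fixing notation, we give a syntactic constraint, which determines one branch of a solution and ties it to $w$.
We then give a semantic constraint, which makes this branch describe a rewriting sequence.
The two are combined in Theorem~\ref{thm:reduction}.

\subsection*{Notation}

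Let $\square$, $\#$, $\$$, $\bullet$ be new symbols.
The symbol $\square$ stands for an inserted $\0$.
Accordingly, we let $\Sigma_\square := \Sigma \cup \{\square\}$, $\widehat{\square} := \0$, and $\widehat{a} := a$ for $a \in \Sigma$.
The symbols $\#$ and $\$$ mark the left and right end of a word, and $\bullet$ marks a gap between two positions.
We use the finite sets
\[
B := \{+, -\} \qquad
D := \frakR \cup \{\noop\} \qquad
Q := (\calA \cup \{\#, \$, \bullet\}) \times \{\Lt, \Rt\}
\]
of \emph{Booleans}, \emph{instructions}, and \emph{states}.
The second component of a state is its \emph{role}, which says whether a position is currently the left or the right member of a pair of neighbors.
The role opposite to $o$ is written $\bar{o}$.

\begin{defi}[Types and Type Environments]\label{def:types}
Let
\begin{align*}
\kappa &:= [Q] \to \ga \to \ga && \text{(order $3$)}\\
\rho &:= [D] \to \kappa \to \kappa && \text{(order $4$)}\\
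\zeta &:= ([B] \to \kappa) \to \kappa && \text{(order $4$)}\\
\sigma_\frakR &:= \kappa \to \rho \to \underbrace{\zeta \to \cdots \to \zeta}_{K + 1 \text{ times}} \to [B] \to \kappa && \text{(order $5$)}
\end{align*}
For $n \geq 0$ let
\[
\Gamma_n := \{e : \kappa,\ r : \rho\} \cup \{z_a : \zeta \mid a \in \Sigma_\square\} \cup \{p_0 : [B], \ldots, p_n : [B]\}
\]
We abbreviate the sequence $z_{a_1} \ldots z_{a_K}\,z_\square$ by $\vec{z}$.
\end{defi}

\subsection*{Syntactic Constraints}

In a well-formed term, $z_a$ appends the symbol $\widehat{a}$ to the current word and binds a new Boolean, $r$ performs a round of rewriting, and $e$ ends the computation.

\begin{defi}[Sets $\calW_n$ of Well-formed Terms]\label{def:W}
The sets $\calW_n$ for $n \geq 0$, and the \emph{label} $\lab(W) \in \Sigma_\square^*$ of their members, are defined inductively.
\begin{itemize}
\item $e \in \calW_n$, with the empty label $\varepsilon$.
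\item If $W \in \calW_n$ and $\Gamma_n \vdash A : [D]$, then $r\,A\,W \in \calW_n$, with label $\lab(W)$.
\item If $W \in \calW_{n+1}$ and $a \in \Sigma_\square$, then $z_a\,(\lambda p_{n+1}.W) \in \calW_n$, with label $a \lab(W)$.
\end{itemize}
We obtain $\out(W)$ from $\lab(W)$ by deleting each $\square$, and $\pad(W)$ by replacing each $\square$ with $\0$.
\end{defi}

For $W \in \calW_n$ we have $\Gamma_n \vdash W : \kappa$, and $\pad(W)$ is a padding of $\out(W)$.
We call $A$ in the second clause a \emph{side term}.
Side terms are restricted only by their type.
In particular, they may contain abstractions and any of the variables in $\Gamma_n$.

\begin{lem}\label{lem:neutral}
Let $P$ be neutral with $\Gamma_n \vdash P : \tau$. Then $\ord(\tau) \leq 4$.
If $\ord(\tau) = 3$, then $\tau = \kappa$, and $P$ is of shape $e$, $r\,A\,W$, or $z_a\,Z$.
In particular, $\tau \neq [B] \to \kappa$.
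\end{lem}

\begin{proof}
If the head of $P$ is some $p_i$, then $\ord(\tau) \leq 2$.
The remaining heads are $e$, $r$, and $z_a$, which reach the type $\kappa$ with zero, two, and one argument respectively.
With fewer arguments the type is $\rho$, $\kappa \to \kappa$, or $\zeta$, each of order $4$.
With more arguments it is $\ga \to \ga$ or $\ga$.
Finally, $[B] \to \kappa$ has order $3$ and differs from $\kappa$.
\end{proof}

The syntactic constraint uses fresh variables $u : \kappa$ and $f_a : \kappa \to \kappa$ for $a \in \Sigma$.
For a word $w = b_1 \ldots b_m \in \Sigma^*$ we write $f_w\,u$ for the term $f_{b_1}\,(\ldots(f_{b_m}\,u)\ldots)$, which is $u$ if $m = 0$.

\begin{defi}[Substitution $S_H$]
Let
\[
H_\stp := \lambda t\,y.y \qquad
H_\square := \lambda g.g\,\pi_+ \qquad
H_a := \lambda g.f_a\,(g\,\pi_+) \text{ for } a \in \Sigma
\]
These terms have types $\rho$, $\zeta$, and $\zeta$.
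The substitution $S_H$ maps $e$ to $u$, $r$ to $H_\stp$, $z_a$ to $H_a$ for $a \in \Sigma_\square$, and each $p_i$ to $\pi_+$.
We write $\vec{H}$ for the argument sequence $u\,H_\stp\,H_{a_1} \ldots H_{a_K}\,H_\square\,\pi_+$.
\end{defi}

\begin{lem}\label{lem:shape}
Let $n \geq 0$ and $w \in \Sigma^*$.
\begin{enumerate}
\item If $W \in \calW_n$, then $S_H(W) =_\beta f_{\out(W)}\,u$.
\item If $W$ is normal, $\Gamma_n \vdash W : \kappa$, and $S_H(W) =_\beta f_w\,u$, then $W \in \calW_n$ and $\out(W) = w$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $S_H(e) = u$ and
\begin{align*}
S_H(r\,A\,W') &=_\beta S_H(W')\\
S_H(z_\square\,(\lambda p_{n+1}.W')) &=_\beta S_H(W')\\
S_H(z_a\,(\lambda p_{n+1}.W')) &=_\beta f_a\,S_H(W') \quad \text{for } a \in \Sigma
\end{align*}
This gives (1) by induction on $W$.

We prove (2) by induction on the size of $W$, for all $n$ and $w$.
If $W$ were an abstraction, then so would be $S_H(W)$ and its normal form, whereas $f_w\,u$ is neutral.
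Hence, $W$ is neutral, and Lemma~\ref{lem:neutral} leaves three cases.
\begin{itemize}
\item If $W = e$, then $w$ is empty and the claim holds.
\item If $W = r\,A\,W'$, then $\Gamma_n \vdash A : [D]$, and the induction hypothesis applies to $W'$ and $w$.
\item If $W = z_a\,Z$, then $Z$ is normal of type $[B] \to \kappa$.
By Lemma~\ref{lem:neutral} it is not neutral, so $Z = \lambda p_{n+1}.W'$ with $\Gamma_{n+1} \vdash W' : \kappa$.
For $a = \square$ the induction hypothesis applies to $W'$ and $w$.
For $a \in \Sigma$, comparison of normal forms shows $w = aw'$ and $S_H(W') =_\beta f_{w'}\,u$ for some $w'$, and the induction hypothesis applies to $W'$ and $w'$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{thm:shape}
Let $M$ be normal with $\emptyset \vdash M : \sigma_\frakR$, and let $w \in \Sigma^*$.
If $M\,\vec{H} =_\beta f_w\,u$, then $M = \lambda e\,r\,\vec{z}\,p_0.W$ for some $W \in \calW_0$ with $\out(W) = w$.
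\end{thm}

\begin{proof}
Suppose that $M$ begins with fewer than $K + 4$ abstractions.
Name their variables according to the list $e, r, \vec{z}, p_0$.
The remaining body is neutral and typed in $\Gamma_0$.
Its type either has $\zeta$ as an argument, and thus order $5$, or is $[B] \to \kappa$.
Both contradict Lemma~\ref{lem:neutral}.
Therefore, $M = \lambda e\,r\,\vec{z}\,p_0.W$ with $W$ normal and $\Gamma_0 \vdash W : \kappa$.
Since $M\,\vec{H} =_\beta S_H(W)$, the claim follows from Lemma~\ref{lem:shape}(2).
\end{proof}

\subsection*{Semantic Constraints}

We now read a term of type $\kappa$ as a test on states.
Its second argument is returned on success, and $\bot$ is returned on failure.

\begin{defi}[Acceptance]
A term $Y$ with $\{\bot : \ga\} \vdash Y : \kappa$ \emph{accepts} a state $q \in Q$ if $Y\,\pi_q\,k =_\beta k$, where $k$ is a fresh variable of type $\ga$.
\end{defi}

The only normal terms of type $\ga$ in $\{\bot : \ga, k : \ga\}$ are $k$ and $\bot$.
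Substituting any term $P$ for $k$, we obtain
\begin{equation}\label{eq:seq}
Y\,\pi_q\,P =_\beta
\begin{cases}
P & \text{if $Y$ accepts $q$}\\
\bot & \text{otherwise}
\end{cases}
\end{equation}
Thus, nesting tests in the second argument expresses their conjunction.

The effect of an instruction on a single position is described by a partial function.

\begin{defi}[Partial Function $\nxt$]
For $x \in \calA \cup \{\#, \$\}$, a role $o$, a rule $(ab \Rightarrow a'b') \in \frakR$, and $d \in D$ let
\begin{align*}
\nxt(x, o, \noop) &:= x & \nxt(a, \Lt, ab \Rightarrow a'b') &:= a'\\
\nxt(\bullet, \Lt, d) &:= \bullet & \nxt(b, \Rt, ab \Rightarrow a'b') &:= b'
\end{align*}
In all other cases $\nxt$ is undefined.
\end{defi}

\begin{defi}[Typed Terms $G_\fin$, $G_\stp$, $G_a$]\label{def:G}
For $a \in \calA \cup \{\#\}$ let
\begin{align*}
G_\fin &:= \lambda q\,k.\case{q}{(x, o) \mapsto E_x}\\
G_\stp &:= \lambda t\,y\,q\,k.\case{q}{(x, o) \mapsto U_{x,o}}\\
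G_a &:= \lambda g\,q\,k.\case{q}{(x, o) \mapsto V^a_{x,o}}
\end{align*}
where the branches, all of type $\ga$, are
\begin{align*}
E_x &:= \begin{cases} k & \text{if } x \in \{\1, \#, \$, \bullet\}\\ \bot & \text{otherwise}\end{cases}\\
U_{x,o} &:= \begin{cases} y\,\pi_{(\bullet, \Lt)}\,k & \text{if } (x, o) = (\bullet, \Rt)\\ \case{t}{d \mapsto U_{x,o,d}} & \text{otherwise}\end{cases}\\
U_{x,o,d} &:= \begin{cases} y\,\pi_{(x', \bar{o})}\,k & \text{if } x' = \nxt(x, o, d) \text{ is defined}\\ \bot & \text{otherwise}\end{cases}\\
V^a_{x,o} &:= \begin{cases} g\,\pi_-\,\pi_{(a, o)}\,\bigl(g\,\pi_\bot\,\pi_{(\bullet, o)}\,(g\,\pi_+\,\pi_{(\$, \bar{o})}\,k)\bigr) & \text{if } x = \$\\ g\,\pi_-\,\pi_{(x, o)}\,k & \text{otherwise}\end{cases}
\end{align*}
In $\{\bot : \ga\}$ the terms $G_\fin$, $G_\stp$, $G_a$ have the types $\kappa$, $\rho$, $\zeta$ respectively.
\end{defi}

\begin{lem}\label{lem:G}
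Let $Y : \kappa$ and $Z : [B] \to \kappa$ be typed in $\{\bot : \ga\}$, let $a \in \calA \cup \{\#\}$, and let $d \in D \cup \{\bot\}$.
\begin{enumerate}
\item $G_\fin$ accepts $(x, o)$ iff $x \in \{\1, \#, \$, \bullet\}$.
\item $G_\stp\,\pi_d\,Y$ accepts $(\bullet, \Rt)$ iff $Y$ accepts $(\bullet, \Lt)$.
\item $G_\stp\,\pi_d\,Y$ accepts $(x, o) \neq (\bullet, \Rt)$ iff $d \neq \bot$, $x' = \nxt(x, o, d)$ is defined, and $Y$ accepts $(x', \bar{o})$.
\item $G_a\,Z$ accepts $(x, o)$ with $x \neq \$$ iff $Z\,\pi_-$ accepts $(x, o)$.
\item $G_a\,Z$ accepts $(\$, o)$ iff $Z\,\pi_-$ accepts $(a, o)$, $Z\,\pi_\bot$ accepts $(\bullet, o)$, and $Z\,\pi_+$ accepts $(\$, \bar{o})$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, applying the term to $\pi_{(x,o)}$ and $k$ selects the corresponding branch of Definition~\ref{def:G}.
In (3) this branch reduces to $\bot$ if $d = \bot$, and to the instance of $U_{x,o,d}$ otherwise.
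For (5), apply~\eqref{eq:seq} to the three nested tests.
\end{proof}

Because of (5), a subterm of a well-formed term is evaluated for many different values of the bound Booleans.
We call each of these evaluations a thread.

\begin{defi}[Substitution $S_G$, Threads]
The substitution $S_G$ maps $e$ to $G_\fin$, $r$ to $G_\stp$, and $z_a$ to $G_{\widehat{a}}$ for $a \in \Sigma_\square$.
We write $\vec{G}$ for the argument sequence $G_\fin\,G_\stp\,G_{a_1} \ldots G_{a_K}\,G_\0$.

An \emph{assignment} for $\Gamma_n$ is a word $\xi = \xi_0 \ldots \xi_n$ over $\{+, -, \bot\}$.
For a term $P$ typed in $\Gamma_n$ let
\[
P[\xi] := S_G(P)[p_0 := \pi_{\xi_0}, \ldots, p_n := \pi_{\xi_n}]
\]
A \emph{thread} is a pair $(\xi, q)$ of an assignment and a state.
A term $W \in \calW_n$ \emph{accepts} $(\xi, q)$ if $W[\xi]$ accepts $q$, and it accepts a set of threads if it accepts each member.

For $\Gamma_n \vdash A : [D]$ let $\val(A, \xi)$ be the unique $d \in D \cup \{\bot\}$ with $A[\xi] =_\beta \pi_d$, which exists by Lemma~\ref{lem:value}(1).
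\end{defi}

Note that $\val(A, \xi)$ does not involve a state.
For $W \in \calW_n$, $W' \in \calW_{n+1}$, and $b \in \{+, -, \bot\}$ we have
\begin{equation}\label{eq:unfold}
\begin{aligned}
(r\,A\,W)[\xi] &=_\beta G_\stp\,\pi_{\val(A, \xi)}\,W[\xi]\\
(z_a\,(\lambda p_{n+1}.W'))[\xi] &= G_{\widehat{a}}\,Z \quad \text{for a term $Z$ with } Z\,\pi_b =_\beta W'[\xi b]
\end{aligned}
\end{equation}
We use these equations whenever we apply Lemma~\ref{lem:G} to threads.

A word is represented by one thread for each position and one for each gap.

\begin{defi}[Configuration $\Theta(v, o)$]\label{def:Theta}
Let $v = x_1 \ldots x_n \in \calA^n$ with $n \geq 0$, and let $o$ be a role.
Put $x_0 := \#$ and $x_{n+1} := \$$.
Put $o_i := o$ for even $i$ and $o_i := \bar{o}$ for odd $i$.
The set $\Theta(v, o)$ consists of the following threads:
\[
\begin{array}{llll}
\text{\emph{cell} } i & (\gamma_i, (x_i, o_i)) & \text{where } \gamma_i := {+}^{i}\,{-}^{n+1-i} & (0 \leq i \leq n+1)\\[2pt]
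\text{\emph{guard} } i & (\delta_i, (\bullet, o_i)) & \text{where } \delta_i := {+}^{i}\,\bot\,{-}^{n-i} & (0 \leq i \leq n)
\end{array}
\]
Guard $i$ is \emph{active} if $o_i = \Lt$.
\end{defi}

\begin{exa}
The configuration $\Theta(\1\2, \Lt)$ consists of seven threads.
\[
\begin{array}{l|ccc|l}
 & p_0 & p_1 & p_2 & \text{state}\\ \hline
\text{cell } 0 & - & - & - & (\#, \Lt)\\
\text{guard } 0 & \bot & - & - & (\bullet, \Lt)\\
\text{cell } 1 & + & - & - & (\1, \Rt)\\
\text{guard } 1 & + & \bot & - & (\bullet, \Rt)\\
\text{cell } 2 & + & + & - & (\2, \Lt)\\
\text{guard } 2 & + & + & \bot & (\bullet, \Lt)\\
\text{cell } 3 & + & + & + & (\$, \Rt)
\end{array}
\]
Cells $i$ and $i+1$ differ only in the value of $p_i$, and guard $i$ leaves exactly this value undefined.
The active guards $0$ and $2$ tie the cells into the pairs $\{0, 1\}$ and $\{2, 3\}$.
Each occurrence of $r$ reverses all roles, so that the two possible pairings alternate, as in a block cellular automaton~\cite{ToffoliMargolus87}.
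\end{exa}

We first treat initialization and word expansion.

\begin{lem}\label{lem:expand}
Let $v \in \calA^n$, let $o$ be a role, and let $a \in \Sigma_\square$.
\begin{enumerate}
\item For $W \in \calW_0$, the term $G_\#\,(\lambda p_0.S_G(W))$ accepts $(\$, \Lt)$ iff $W$ accepts $\Theta(\varepsilon, \Lt)$.
\item For $W \in \calW_{n+1}$, the term $z_a\,(\lambda p_{n+1}.W)$ accepts $\Theta(v, o)$ iff $W$ accepts $\Theta(v\widehat{a}, o)$.
\end{enumerate}
\end{lem}

\begin{proof}
The members of $\Theta(\varepsilon, \Lt)$ are $(-, (\#, \Lt))$, $(\bot, (\bullet, \Lt))$, and $(+, (\$, \Rt))$.
So (1) is an instance of Lemma~\ref{lem:G}(5).

For (2), consider first cell $i$ and guard $i$ of $\Theta(v, o)$ for $i \leq n$.
By Lemma~\ref{lem:G}(4), such a thread is accepted by $z_a\,(\lambda p_{n+1}.W)$ iff $W$ accepts it after $-$ is appended to its assignment.
The resulting threads are cell $i$ and guard $i$ of $\Theta(v\widehat{a}, o)$.
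By Lemma~\ref{lem:G}(5), cell $n+1$ is accepted iff $W$ accepts
\[
({+}^{n+1}{-}, (\widehat{a}, o_{n+1})), \qquad
({+}^{n+1}\bot, (\bullet, o_{n+1})), \qquad
({+}^{n+2}, (\$, o_{n+2}))
\]
These are cell $n+1$, guard $n+1$, and cell $n+2$, which are the remaining members of $\Theta(v\widehat{a}, o)$.
\end{proof}

The next lemma is the central step.
It shows that every side term which passes the guards describes legal rewriting.

\begin{lem}\label{lem:step-sound}
Let $v \in \calA^n$.
If $r\,A\,W \in \calW_n$ accepts $\Theta(v, o)$, then there is a word $v' \in \calA^n$ such that $v \Rightarrow_\frakR^* v'$ and $W$ accepts $\Theta(v', \bar{o})$.
\end{lem}

\begin{proof}
We use the notation of Definition~\ref{def:Theta}.
For $0 \leq i \leq n+1$ let $d_i := \val(A, \gamma_i)$.
By Lemma~\ref{lem:G}(3) for cell $i$, we have $d_i \in D$, the symbol $x'_i := \nxt(x_i, o_i, d_i)$ is defined, and $W$ accepts $(\gamma_i, (x'_i, \bar{o}_i))$.
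As $\#$ and $\$$ occur in no rule, we have
\[
d_0 = d_{n+1} = \noop, \qquad x'_0 = \#, \qquad x'_{n+1} = \$
\]
Let $v' := x'_1 \ldots x'_n \in \calA^n$.
By Lemma~\ref{lem:G}(2) and (3) for the guards, $W$ accepts $(\delta_i, (\bullet, \bar{o}_i))$ for $0 \leq i \leq n$.
Hence, $W$ accepts $\Theta(v', \bar{o})$.

Next, we show that $d_i = d_{i+1}$ whenever guard $i$ is active.
In this case Lemma~\ref{lem:G}(3) gives $\val(A, \delta_i) \neq \bot$.
The assignments $\delta_i$, $\gamma_i$, and $\gamma_{i+1}$ agree except at index $i$, where they have the entries $\bot$, $-$, and $+$.
Let $A'$ arise from $S_G(A)$ by substituting the common values for all $p_j$ with $j \neq i$.
Then $\{\bot : \ga, p_i : [B]\} \vdash A' : [D]$, and Lemma~\ref{lem:value}(2) yields $d_i = \val(A, \delta_i) = d_{i+1}$.

Since roles alternate, the pairs $\{i, i+1\}$ for active guards $i$ are disjoint and cover $\{1, \ldots, n\}$.
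Consider such a pair, so that $o_i = \Lt$ and $o_{i+1} = \Rt$.
If its common instruction is $\noop$, then $x'_i x'_{i+1} = x_i x_{i+1}$.
Otherwise, it is a rule $ab \Rightarrow a'b'$.
Then the pair contains neither $0$ nor $n+1$, and the definition of $\nxt$ gives $x_i x_{i+1} = ab$ and $x'_i x'_{i+1} = a'b'$.
Performing these steps at disjoint positions one after another, we obtain $v \Rightarrow_\frakR^* v'$.
\end{proof}

\begin{exa}\label{xmp:guard}
Take the negative instance from Example~\ref{xmp:neg}, with its rule $d = (\0\0 \Rightarrow \1\0)$, and the configuration $\Theta(\0, \Rt)$.
Here cell $1$ is in state $(\0, \Lt)$.
The side term
\[
A := \lambda y_d\,y_\noop.\case{p_0}{- \mapsto y_\noop \mid + \mapsto \case{p_1}{- \mapsto y_d \mid + \mapsto y_\noop}}
\]
gives the instruction $d$ to cell $1$ and $\noop$ to cells $0$ and $2$.
It applies only the left half of the rule, and $r\,A\,e$ does accept all three cells.
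However, guard $1$ is active and $\val(A, {+}\bot) = \bot$, so $r\,A\,e$ does not accept $\Theta(\0, \Rt)$.
\end{exa}

\begin{lem}\label{lem:sound}
Let $v \in \calA^n$.
If $W \in \calW_n$ accepts $\Theta(v, o)$, then $v \pad(W) \Rightarrow_\frakR^* \1^m$ for $m = n + |\pad(W)|$.
\end{lem}

\begin{proof}
We use induction on $W$, for all $n$, $v$, and $o$.
If $W = e$, then $v = \1^n$ by Lemma~\ref{lem:G}(1).
If $W = z_a\,(\lambda p_{n+1}.W')$, then $W'$ accepts $\Theta(v\widehat{a}, o)$ by Lemma~\ref{lem:expand}(2), and $v \pad(W) = v\widehat{a} \pad(W')$.
If $W = r\,A\,W'$, then Lemma~\ref{lem:step-sound} provides a word $v'$ such that $W'$ accepts $\Theta(v', \bar{o})$ and $v \pad(W) \Rightarrow_\frakR^* v' \pad(W')$.
In the last two cases the induction hypothesis for $W'$ concludes the proof.
\end{proof}

For the converse, we have to address a pair of cells without inspecting a Boolean which an active guard leaves undefined.

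\begin{defi}[Side Terms $A_{i,d}$]
For $i \geq 1$ and $d \in \frakR$ let
\begin{align*}
A_{i,d} := \lambda \vec{y}.\textbf{case } p_{i-1} \textbf{ of } \langle\, &{-} \mapsto y_\noop\\
{}\mid{} &{+} \mapsto \case{p_{i+1}}{- \mapsto y_d \mid + \mapsto y_\noop}\,\rangle
\end{align*}
where $\vec{y}$ lists one variable for each instruction.
We have $\Gamma_n \vdash A_{i,d} : [D]$ for $i < n$.
\end{defi}

\begin{lem}\label{lem:complete}
If $v \Rightarrow_\frakR^* \1^n$, then for each role $o$ there is a term $W \in \calW_n$ with empty label which accepts $\Theta(v, o)$.
\end{lem}

\begin{proof}
We use induction on the number of rewriting steps.
If there is none, then $W := e$ is suitable by Lemma~\ref{lem:G}(1).

Otherwise, the first step $v \Rightarrow_\frakR v'$ applies a rule $d$ at positions $i$ and $i+1$, where $1 \leq i < n$.
First, assume that $o$ is the role for which $o_i = \Lt$.
By the induction hypothesis, some $W' \in \calW_n$ with empty label accepts $\Theta(v', \bar{o})$.
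We show that $W := r\,A_{i,d}\,W'$ accepts $\Theta(v, o)$.
\begin{itemize}
\item The entry of $\gamma_j$ at index $i-1$ is $+$ iff $j \geq i$, and its entry at index $i+1$ is $-$ iff $j \leq i+1$.
So $\val(A_{i,d}, \gamma_j)$ is $d$ for $j \in \{i, i+1\}$, and $\noop$ for all other $j$.
As $o_i = \Lt$ and $o_{i+1} = \Rt$, the function $\nxt$ takes the symbol of each cell of $\Theta(v, o)$ to the symbol of the same cell of $\Theta(v', \bar{o})$.
By Lemma~\ref{lem:G}(3), $W$ accepts all cells.
\item If guard $j$ is active, then $j$ has the parity of $i$.
So the entries of $\delta_j$ at indices $i-1$ and $i+1$ differ from $\bot$, and $\val(A_{i,d}, \delta_j) \neq \bot$.
By Lemma~\ref{lem:G}(3), $W$ accepts this guard.
\item The inactive guards are accepted by Lemma~\ref{lem:G}(2).
\end{itemize}
For the opposite role, Lemma~\ref{lem:G}(2) and (3) show that $r\,\pi_\noop\,W$ accepts $\Theta(v, \bar{o})$.
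\end{proof}

\begin{exa}
Let $\frakR$ be as in Example~\ref{xmp:pos} and let $\Sigma = \{\0\}$.
The rewriting sequence given there is represented by
\[
W := z_\0\,\Bigl(\lambda p_1.z_\square\,\bigl(\lambda p_2.z_\square\,(\lambda p_3.r\,\pi_\noop\,(r\,A_{1,d_1}\,(r\,A_{2,d_2}\,e)))\bigr)\Bigr)
\]
We have $\out(W) = \0$ and $\pad(W) = \0\0\0$.
The three binders lead from $\Theta(\varepsilon, \Lt)$ to $\Theta(\0\0\0, \Lt)$.
The three occurrences of $r$ then lead to $\Theta(\0\0\0, \Rt)$, $\Theta(\1\2\0, \Lt)$, and $\Theta(\1\1\1, \Rt)$, and the last configuration is accepted by $e$.
\end{exa}

Together, the two constraints characterize $\calL(\frakR)$.

\begin{lem}\label{lem:key}
Let $w \in \Sigma^*$.
We have $w \in \calL(\frakR)$ iff there is a term $M$ with $\emptyset \vdash M : \sigma_\frakR$ such that
\begin{align}
M\,\vec{H} &=_\beta f_w\,u \tag{H}\label{eq:H}\\
G_\#\,(M\,\vec{G})\,\pi_{(\$, \Lt)}\,k &=_\beta k \tag{G}\label{eq:G}
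\end{align}
\end{lem}

\begin{proof}
If $M = \lambda e\,r\,\vec{z}\,p_0.W$ with $W \in \calW_0$, then $M\,\vec{G} =_\beta \lambda p_0.S_G(W)$.
For such $M$, Lemma~\ref{lem:expand}(1) shows that \eqref{eq:G} holds iff $W$ accepts $\Theta(\varepsilon, \Lt)$.

Assume that $v$ is a padding of $w$ with $v \Rightarrow_\frakR^* \1^n$.
Let $b_1 \ldots b_n \in \Sigma_\square^*$ arise from $v$ by writing $\square$ for each inserted $\0$.
By Lemma~\ref{lem:complete}, some $W' \in \calW_n$ with empty label accepts $\Theta(v, \Lt)$.
Let
\[
W := z_{b_1}\,(\lambda p_1. \ldots z_{b_n}\,(\lambda p_n.W') \ldots) \in \calW_0
\qquad\text{and}\qquad
M := \lambda e\,r\,\vec{z}\,p_0.W
\]
Since $\out(W) = w$, Lemma~\ref{lem:shape}(1) gives \eqref{eq:H}.
By $n$ applications of Lemma~\ref{lem:expand}(2), $W$ accepts $\Theta(\varepsilon, \Lt)$, which gives \eqref{eq:G}.

Conversely, assume that $M$ satisfies both equations.
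We may take $M$ in normal form.
By \eqref{eq:H} and Theorem~\ref{thm:shape}, we have $M = \lambda e\,r\,\vec{z}\,p_0.W$ with $W \in \calW_0$ and $\out(W) = w$.
By \eqref{eq:G}, $W$ accepts $\Theta(\varepsilon, \Lt)$.
By Lemma~\ref{lem:sound}, the padding $\pad(W)$ of $w$ rewrites to a word consisting of $\1$s.
\end{proof}

It remains to merge the two equations and to bind their free variables.
Let $c : \kappa \to \ga$ be a fresh variable, let $\vec{f}$ stand for $f_{a_1} \ldots f_{a_K}$, and let
\begin{align*}
F_\frakR &:= \lambda x.\lambda \bot\,c\,\vec{f}\,u.G_\#\,(x\,\vec{G})\,\pi_{(\$, \Lt)}\,\bigl(c\,(x\,\vec{H})\bigr)\\
N_w &:= \lambda \bot\,c\,\vec{f}\,u.c\,(f_w\,u)\\
\tau_\frakR &:= \ga \to (\kappa \to \ga) \to \underbrace{(\kappa \to \kappa) \to \cdots \to (\kappa \to \kappa)}_{K \text{ times}} \to \kappa \to \ga
\end{align*}
In $F_\frakR$ the abstractions bind the occurrences of $\bot$, $\vec{f}$, and $u$ in $G_\#$, $\vec{G}$, and $\vec{H}$.
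We have $\emptyset \vdash F_\frakR : \sigma_\frakR \to \tau_\frakR$ and $\emptyset \vdash N_w : \tau_\frakR$.

\begin{thm}\label{thm:reduction}
The types $\sigma_\frakR$ and $\tau_\frakR$ have order $5$.
They and the term $F_\frakR$ are computable from $\frakR$, $\calA$, and $\Sigma$.
For every $w \in \Sigma^*$, the instance $F_\frakR\,\mathsf{X} = N_w$ is solvable iff $w \in \calL(\frakR)$.
\end{thm}

\begin{proof}
The first two claims hold by construction (cf.~Definition~\ref{def:types}).
Let $\emptyset \vdash M : \sigma_\frakR$ and $Y := G_\#\,(M\,\vec{G})$, so that $\{\bot : \ga\} \vdash Y : \kappa$.
Removing the common abstractions, $F_\frakR\,M =_\beta N_w$ is equivalent to
\[
Y\,\pi_{(\$, \Lt)}\,\bigl(c\,(M\,\vec{H})\bigr) =_\beta c\,(f_w\,u)
\]
If \eqref{eq:G} fails, then by~\eqref{eq:seq} the left-hand side is $\beta$-equivalent to $\bot$, and the equation is false.
If \eqref{eq:G} holds, then the left-hand side is $\beta$-equivalent to $c\,(M\,\vec{H})$, and the equation is equivalent to \eqref{eq:H}.
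So the solutions are exactly the closed terms of type $\sigma_\frakR$ which satisfy \eqref{eq:H} and \eqref{eq:G}, and Lemma~\ref{lem:key} applies.
\end{proof}

\begin{thm}\label{thm:main}
Problem $\0^+ \Rightarrow^* \1^+$ many-one reduces to $\beta$-matching at order $5$.
Hence, $\beta$-matching is undecidable at order $5$.
This holds even for instances in which $\tau$ has order $5$ and $N = \lambda b\,c\,f\,u.c\,(f\,u)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:reduction} with $\Sigma = \{\0\}$ and $w = \0$.
Up to the names of bound variables, $N_\0$ is the stated term.
Undecidability follows from Theorem~\ref{thm:ssts}.
\end{proof}

\begin{rem}\label{rem:eta}
The reduction is unsound modulo $\beta\eta$, as it must be in view of~\cite{Stirling09}.
Take the negative instance from Example~\ref{xmp:neg} and $\Sigma = \{\0\}$, and let
\[
M := \lambda e\,r\,\vec{z}\,p_0.z_\0\,(\lambda p_1.r\,\pi_\noop\,(\lambda q.r\,A\,e\,q))
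\]
where $A$ performs case analysis on $q$, returning the instruction $d$ for the state $(\0, \Lt)$ and $\noop$ for all other states.
As in Example~\ref{xmp:guard}, only the left half of the rule is applied.
But now $A$ inspects no Boolean, so the guards accept and \eqref{eq:G} holds.
Moreover, $M\,\vec{H} =_\beta f_\0\,(\lambda q.u\,q)$, which is $\eta$-equivalent, but not $\beta$-equivalent, to $f_\0\,u$.
\end{rem}

\section{On the Range of a Fixed Term}\label{sec:range}

In Theorem~\ref{thm:main} the term $F$ and its type depend on the input, while $N$ is fixed.
Since $F_\frakR$ does not depend on $w$, we can also let the input enter through $N$ alone.
For this we need systems $\frakR$ whose languages are sufficiently rich.

We use the following consequence of the Kuroda normal form for unrestricted grammars (see~\cite{MateescuSalomaa97}): every recursively enumerable language is generated by a grammar all of whose productions $\alpha \to \alpha'$ satisfy $1 \leq |\alpha| \leq 2$ and $|\alpha'| \leq 2$.
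The next lemma is a routine padding argument.

\begin{lem}\label{lem:re}
Let $L \subseteq \Delta^*$ be recursively enumerable, where $\Delta$ is a finite alphabet not containing $\0$, $\1$, or $\start$.
There is a simple semi-Thue system $\frakR$ over an alphabet containing $\Delta \cup \{\start\}$ such that for all $w \in \Delta^*$ we have $w \in L$ iff $\start w \in \calL(\frakR)$.
\end{lem}

\begin{proof}
Take a grammar for $L$ as above, with start symbol $S$.
Let $V \supseteq \Delta$ be the set of its terminal and non-terminal symbols, which we assume to be disjoint from $\{\0, \1, \start\}$.
The system $\frakR$ over $V \cup \{\0, \1, \start\}$ has the following rules:
\begin{enumerate}
\item[(a)] $\alpha'\,\0^{2 - |\alpha'|} \Rightarrow \alpha\,\0^{2 - |\alpha|}$ for each production $\alpha \to \alpha'$,
\item[(b)] $x\0 \Rightarrow \0x$ and $\0x \Rightarrow x\0$ for each $x \in V$,
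\item[(c)] $\start S \Rightarrow \1\1$,
\item[(d)] $\1\0 \Rightarrow \1\1$.
\end{enumerate}

Let $S = w_0 \to \cdots \to w_m = w$ be a derivation in the grammar, and let $n := 2 + \max_i |w_i|$.
For $i < m$ we can rewrite $w_{i+1}\,\0^{n - |w_{i+1}|}$ to $w_i\,\0^{n - |w_i|}$: move the required $\0$s directly behind the right-hand side of the applied production by (b), apply (a), and return all $\0$s to the right end by (b).
Therefore,
\[
\start w\,\0^{n - |w|} \Rightarrow_\frakR^* \start S\,\0^{n-1} \Rightarrow_\frakR^* \1^{n+1}
\]
using (c) and (d) at the end.

Conversely, assume that a padding $\0^j \start v$ of $\start w$ rewrites to a word consisting of $\1$s.
The symbol $\start$ occurs only in the left-hand side of (c), so this rule is applied exactly once.
Before that step there is no $\1$, so only (a) and (b) are applied, each on one side of $\start$.
Thus, $v$ is rewritten by (a) and (b) to a word $Sv'$ with $v' \in (V \cup \{\0\})^*$.

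If a word contains a symbol from $V$, then it still does after a step by (a), (b), or (d); for (a) this holds because $\alpha$ is non-empty.
The final word contains no such symbol, so $v'$ consists of $\0$s.
Now erase all $\0$s in the rewriting sequence from $v$ to $Sv'$.
Steps by (b) become trivial, and steps by (a) become productions applied backwards.
Hence, the grammar derives $w$ from $S$.
\end{proof}

\begin{thm}\label{thm:range}
For every recursively enumerable language $L \subseteq \Delta^*$ there are types $\sigma, \tau$ of order $5$ and a term $F$ with $\emptyset \vdash F : \sigma \to \tau$ such that for all $w \in \Delta^*$
\[
w \in L \iff F\,M =_\beta N_{\start w} \text{ for some $M$ with } \emptyset \vdash M : \sigma
\]
\end{thm}

\begin{proof}
Rename the symbols of $\Delta$ if necessary, take $\frakR$ from Lemma~\ref{lem:re}, and apply Theorem~\ref{thm:reduction} with $\Sigma = \Delta \cup \{\start\}$.
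\end{proof}

\begin{cor}\label{cor:fixed}
There are types $\sigma, \tau$ of order $5$ and a term $F$ with $\emptyset \vdash F : \sigma \to \tau$ such that the set of closed terms $N : \tau$ for which $F\,\mathsf{X} = N$ is solvable is $\Sigma^0_1$-complete under many-one reductions.
\end{cor}

\begin{proof}
The set is recursively enumerable.
For hardness, apply Theorem~\ref{thm:range} to a $\Sigma^0_1$-complete language, and note that $N_{\start w}$ is computable from $w$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that $\beta$-matching is undecidable at order $5$, which improves the bound $6$ of~\cite{Loader03,Dudenhefner26} and confirms Loader's conjecture.
Given decidability at order $4$~\cite{Padovani00}, the new bound is optimal.
Undecidability holds for a fixed right-hand side, and also for a fixed left-hand side of a fixed type.

The saving comes from the way in which $\beta$-equivalence is used.
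The syntactic constraint does not determine the subterms which choose the rewriting steps.
It only keeps the current state out of their scope, and the guards do the rest.
The type $\kappa$ which carries the state has order $3$, but $[B] \to \kappa$ has order $3$ as well, so the state comes at no cost in the order of the unknown.

Two questions remain.
First, our right-hand side contains a variable of order $3$ without arguments, whereas in~\cite{Dudenhefner26} the corresponding variable has order $2$.
We do not know whether fifth-order $\beta$-matching is decidable if the right-hand side needs $\eta$-expansion only at types of order $2$.
Second, our proofs have not been checked by a proof assistant.
Since Theorem~\ref{thm:main} has the same starting problem as the mechanized reduction in~\cite{Dudenhefner26}, that development is a natural basis for doing so.

\begin{thebibliography}{99}

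\bibitem{Barendregt13}
H.~Barendregt, W.~Dekkers, and R.~Statman.
\emph{Lambda Calculus with Types}.
Cambridge University Press, 2013.

\bibitem{Dowek01}
G.~Dowek.
Higher-order unification and matching.
In \emph{Handbook of Automated Reasoning}, chapter~16. Elsevier and MIT Press, 2001.

\bibitem{Dudenhefner25}
A.~Dudenhefner.
Mechanized undecidability of higher-order beta-matching.
In \emph{FSCD 2025}, LIPIcs 337, article~17, 2025.

\bibitem{Dudenhefner26}
A.~Dudenhefner.
Mechanized undecidability of higher-order beta-matching (extended version).
arXiv:2602.02091, 2026.

\bibitem{DudenhefnerR19}
A.~Dudenhefner and J.~Rehof.
Undecidability of intersection type inhabitation at rank 3 and its formalization.
\emph{Fundamenta Informaticae}, 170, 2019.

\bibitem{Huet75}
G.~Huet.
A unification algorithm for typed $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1(1), 1975.

\bibitem{Joly05}
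T.~Joly.
On $\lambda$-definability I: the fixed model problem and generalizations of the matching problem.
\emph{Fundamenta Informaticae}, 65(1--2), 2005.

\bibitem{Loader03}
R.~Loader.
Higher order $\beta$ matching is undecidable.
\emph{Logic Journal of the IGPL}, 11(1), 2003.

\bibitem{MateescuSalomaa97}
A.~Mateescu and A.~Salomaa.
Aspects of classical language theory.
In \emph{Handbook of Formal Languages}, volume~1. Springer, 1997.

\bibitem{Padovani00}
V.~Padovani.
Decidability of fourth-order matching.
\emph{Mathematical Structures in Computer Science}, 10(3), 2000.

\bibitem{PetersonReif79}
G.~L. Peterson and J.~H. Reif.
Multiple-person alternation.
In \emph{FOCS 1979}.

\bibitem{PnueliRosner90}
A.~Pnueli and R.~Rosner.
Distributed reactive systems are hard to synthesize.
In \emph{FOCS 1990}.

\bibitem{Statman82}
R.~Statman.
Completeness, invariance and $\lambda$-definability.
\emph{Journal of Symbolic Logic}, 47(1), 1982.

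\bibitem{Stirling09}
C.~Stirling.
Decidability of higher-order matching.
\emph{Logical Methods in Computer Science}, 5(3:2), 2009.

\bibitem{ToffoliMargolus87}
T.~Toffoli and N.~Margolus.
\emph{Cellular Automata Machines}.
MIT Press, 1987.

\bibitem{Urzyczyn09}
P.~Urzyczyn.
Inhabitation of low-rank intersection types.
In \emph{TLCA 2009}, LNCS 5608. Springer, 2009.

\end{thebibliography}

\end{document}
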